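\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\qed}{\hfill $\Box$}
\title{Reciprocal cyclotomic polynomials of maximal height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification (2020)}. 11B83, 11C08}}

\begin{abstract}
\noindent Put $\Psi_n(x)=(x^n-1)/\Phi_n(x)$, where $\Phi_n(x)$ is the $n$th
cyclotomic polynomial. For odd primes $p<q<r$, Moree showed that no coefficient
of $\Psi_{pqr}(x)$ exceeds $p-1$ in absolute value, and that this bound is
attained exactly when $q\equiv r\equiv\pm1\pmod p$ and $(p-2)r<(p-1)(q-1)$.
We give a short, self-contained proof without case distinctions. It rests on
the fact that $p-1$ consecutive terms of an arithmetic progression with
difference $r$ miss only one residue class modulo $p$.
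\end{abstract}

\section{Introduction}
The zeros of the cyclotomic polynomial $\Phi_n(x)$ are the primitive $n$th roots
of unity. The other $n$th roots of unity are the zeros of the {\it reciprocal}
(or {\it inverse}) cyclotomic polynomial $\Psi_n(x)$. We write
$$\Phi_n(x)=\sum_k a_n(k)x^k,\qquad
\Psi_n(x)=\frac{x^n-1}{\Phi_n(x)}=\sum_k c_n(k)x^k,$$
where $k$ runs over all integers, so that $a_n(k)=c_n(k)=0$ for $k<0$. The
{\it height} $h(f)$ of a polynomial $f$ is the largest absolute value of one of
its coefficients.

Both families have integer coefficients, and for small $n$ these are very small:
the height of $\Psi_n(x)$ exceeds $1$ for the first time at
$n=561=3\cdot11\cdot17$. This was found by Moree \cite{M}, whose main theorem
determines the odd primes $p<q<r$ for which $h(\Psi_{pqr}(x))$ takes its largest
possible value $p-1$. This note gives a simpler proof of that theorem. About
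cyclotomic polynomials we assume only the standard formula
\begin{equation}
\label{moebius}
\Phi_n(x)=\prod_{d|n}(x^d-1)^{\mu(n/d)}.
\end{equation}

\section{Two basic lemmas}
Throughout, $p<q<r$ are odd primes and all congruences are modulo $p$. We
abbreviate $a_{pq}(n)$ to $a(n)$ and $c_{pqr}(k)$ to $c(k)$. By (\ref{moebius}),
\begin{align}
\Phi_{pq}(x)&=\frac{(1-x)(1-x^{pq})}{(1-x^p)(1-x^q)},\label{binary}\\
\Psi_{pqr}(x)&=\Phi_{pq}(x)\,(x^{qr}-1)\,(1+x^r+\cdots+x^{(p-1)r}).\label{ternary}
\end{align}
The degree of $\Phi_{pq}(x)$ is $D=(p-1)(q-1)$. Let
$$S=\{ip+jq:\ i\ge0,\ 0\le j\le p-1\},$$
and let $\chi:\mathbb Z\to\{0,1\}$ be the indicator function of $S$. (The set
$S$ is the numerical semigroup generated by $p$ and $q$.) The first lemma is
folklore. The proof is the one by Ap\'ery sets in \cite[Section 3]{M2}.

\begin{Lem}
\label{semi}
Let $n$ be an integer.\\
{\rm 1)} If $n\equiv jq$ with $0\le j\le p-1$, then $n\in S$ if and only if
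$n\ge jq$.\\
{\rm 2)} We have $a(n)=\chi(n)-\chi(n-1)$.
\end{Lem}
{\it Proof}. The numbers $0,q,\ldots,(p-1)q$ are distinct modulo $p$. This gives
part 1, and shows that each element of $S$ arises from only one pair $(i,j)$.
Hence (\ref{binary}) reads $\Phi_{pq}(x)=(1-x)\sum_{s\in S}x^s$, which is
part 2. \qed\\

\noindent The second lemma is in substance the opening step of Moree's argument
(see the proofs of Theorems 1 and 3 in \cite{M}).

\begin{Lem}
\label{prog}
We have $h(\Psi_{pqr}(x))\le p-1$. Equality holds if and only if there is an
integer $n$ with
\begin{equation}
\label{constant}
a(n)=a(n+r)=\cdots=a(n+(p-2)r)\ne0.
\end{equation}
\end{Lem}
{\it Proof}. Put $b(j)=-1$ for $0\le j<p$, $b(j)=1$ for $q\le j<q+p$, and
$b(j)=0$ otherwise. By (\ref{ternary}),
\begin{equation}
\label{conv}
c(k)=\sum_j b(j)\,a(k-jr),
\end{equation}
and by Lemma \ref{semi} every term is $0$ or $\pm1$. A non-zero term requires
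$0\le k-jr\le D$. As $D<(p-1)r$, this confines $j$ to at most $p-1$ consecutive
integers. Thus $|c(k)|\le p-1$, with equality precisely when $p-1$ consecutive
terms are equal and non-zero.

Suppose this happens. Since $b(p)=0$ separates the negative values of $b$ from
the positive ones, $b(j)$ is constant along these terms. Then so is $a(k-jr)$,
which gives (\ref{constant}). Conversely, if (\ref{constant}) holds, then for
$k=n+(p-2)r$ the terms with $0\le j\le p-2$ all equal $-a(n)$. \qed

\section{Moree's theorem and its proof}
Beiter conjectured that $h(\Phi_{pqr}(x))\le(p+1)/2$. Gallot and Moree \cite{GM}
showed that this fails for every $p\ge11$; see Sanna \cite{Sa} for a survey. For
$\Psi_{pqr}(x)$ the corresponding extremal problem was settled by Moree
\cite[Theorem 2]{M}. His proof starts from the explicit formula for $a(n)$ in
terms of the solution of $D=\rho p+\sigma q$ (see Lam and Leung \cite{LL}). In
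each direction it treats two cases, and in each case it computes $\rho$ and
$\sigma$ and estimates the representations $ip+jq$ that occur. Later Bzd\k{e}ga
\cite{Bz}, by a longer analysis of the same formula, found the exact height
whenever $r\le D$ is a positive linear combination of $p$ and $q$. His result
includes the sufficiency half of the theorem. Recently De Carli and Laporta
\cite{DL} gave an expression for $c(k)$ that amounts to Lemma \ref{semi}
combined with (\ref{conv}).

Moree already used that the arguments in (\ref{constant}) are distinct modulo
$p$. The new step below is to split (\ref{constant}) into two adjacent
progressions, one inside $S$ and one outside, and to ask which residue class each
of them misses. The congruences can then be read off, and neither $\rho$ nor
$\sigma$ is needed.

\begin{Thm}[Moree]
\label{main}
For odd primes $p<q<r$ we have $h(\Psi_{pqr}(x))\le p-1$, with equality if and
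only if
\begin{equation}
\label{cond}
q\equiv r\equiv\pm1\pmod p\qquad\text{and}\qquad r<\frac{p-1}{p-2}\,(q-1).
\end{equation}
\end{Thm}
{\it Proof}. The bound is part of Lemma \ref{prog}. By part 2 of Lemma
\ref{semi}, condition (\ref{constant}) says that the two numbers $n-1$ and $n$
can be labelled $s$ and $t$, in some order, so that
\begin{equation}
\label{pair}
s+jr\in S\quad\text{and}\quad t+jr\notin S\qquad(0\le j\le p-2).
\end{equation}
We must therefore show that (\ref{pair}) has an integer solution with
$t-s=\pm1$ if and only if (\ref{cond}) holds.

\medskip\noindent
{\tt Necessity}. Take such a solution and let $n=\max\{s,t\}$. By
(\ref{constant}) we have $0\le n$ and $n+(p-2)r\le D$. So $(p-2)r\le D$, and the
inequality is strict because its left side is odd and its right side is even.
Moreover,
$$t\ge-1,\qquad s+(p-2)r<(p-1)q,\qquad\text{and hence}\quad s<q.$$
A progression $u,u+r,\ldots,u+(p-2)r$ misses exactly one residue class modulo
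$p$, that of $u-r$. We apply this with $u=t$ and $u=s$, using part 1 of Lemma
\ref{semi}.
\begin{itemize}
\item The numbers $t+jr$ lie outside $S$ and are at least $-1$, so they miss the
class of $0$. Hence $t-r\equiv0$.
\item The numbers $s+jr$ lie in $S$ and are less than $(p-1)q$, so they miss the
class of $(p-1)q$. Hence $s-r\equiv-q$.
\end{itemize}
Finally $s\equiv0$, since $s\in S$ and $s<q$. Therefore
$q\equiv r\equiv t\equiv t-s=\pm1$.

\medskip\noindent
{\tt Sufficiency}. Assume (\ref{cond}). Take $s=0$, and take $t=\pm1$ with
$t\equiv q$. For $0\le j\le p-2$ we have
$$0\le j(r-q)\le D-(p-2)q=q-p+1<q-t.$$
Thus $jr\ge jq$ and $t+jr<(j+1)q$. Since $jr\equiv jq$ and $t+jr\equiv(j+1)q$,
part 1 of Lemma \ref{semi} gives (\ref{pair}). \qed\\

\noindent {\tt Remark}. For pairwise coprime integers $3\le p<q<r$, formulas
(\ref{binary}) and (\ref{ternary}) define an inverse inclusion-exclusion
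polynomial (cf.\ \cite[Section 2]{Bz}). Apart from the parity step, the proof
above applies to it unchanged. So Theorem \ref{main} holds for these polynomials
with $\le$ in place of $<$ in (\ref{cond}). Equality can occur, for example when
$(p,q,r)=(3,5,8)$.

\subsection{The coefficients in the extremal case}
The proof of Theorem \ref{main} is complete, but the same argument gives a little
more. Part 1 of the next result is \cite[Theorem 4]{M}, and part 2 locates all
coefficients of maximal size.

\begin{Thm}
\label{more}
Assume {\rm (\ref{cond})}, and let $\epsilon=\pm1$ satisfy $q\equiv\epsilon$. Put
$$\delta=\frac{1+\epsilon}{2},\qquad M=\frac{(p-1)q-(p-2)r-\epsilon}{p}.$$
{\rm 1)} We have $c(2)=0$ and, for $0\le m\le p-2$,
$$c(\delta+mr)=(m+1)\epsilon,\qquad c(\delta+(m+q)r)=-(m+1)\epsilon.$$
So the coefficients of $\Psi_{pqr}(x)$ are exactly the integers from $-(p-1)$ to
$p-1$.\\
{\rm 2)} There are exactly $4M$ integers $k$ with $|c(k)|=p-1$, namely
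$$k=\delta+ip+mr,\qquad 0\le i<M,\qquad m\in\{p-2,\,p-1,\,p+q-2,\,p+q-1\}.$$
\end{Thm}
{\it Proof}. The congruences in (\ref{cond}) show that $M$ is an integer. By the
necessity argument, every solution of (\ref{pair}) with $t-s=\pm1$ has the form
$s=ip$, $t=ip+\epsilon$ with $i\ge0$. By Lemma \ref{semi}, such a pair is a
solution if and only if $ip+\epsilon+jr<(j+1)q$ for $0\le j\le p-2$. The
strongest of these conditions is the one with $j=p-2$, which says $i<M$. By the
sufficiency argument, $i=0$ is allowed.

So (\ref{constant}) holds exactly for $n=\delta+ip$ with $0\le i<M$, and the
common value in it is $-\epsilon$. For such $n$ the integers $n+jr$ with $j<0$ or
$j>p-2$ lie outside $[0,D]$. Hence (\ref{conv}) becomes
\begin{equation}
\label{window}
c(n+mr)=-\epsilon\sum_{j=m-p+2}^{m}b(j)\qquad(m\in\mathbb Z).
\end{equation}

1) As $q>p$ is odd and $q\equiv\pm1$, we have $q\ge2p-1$. So $b$ vanishes at the
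$p-1$ integers preceding $q$, as it does at all negative integers. Taking
$n=\delta$ in (\ref{window}) gives the two formulas. Also $c(2)=-a(2)=0$, since
$2<r$ and $1,2\notin S$.

2) By the proof of Lemma \ref{prog}, each $k$ with $|c(k)|=p-1$ has the form
$n+mr$ with $n$ as above. The sum in (\ref{window}) has absolute value $p-1$
exactly for the four listed values of $m$. The resulting $k$ are distinct,
because $0\le n\le s+1\le q<r$. \qed\\

\noindent For $pqr=561$ we get $\epsilon=-1$ and $M=2$. Thus $c_{561}(k)=-2$
exactly for $k=17,20,34,37$, and $c_{561}(k)=2$ exactly for $k=204,207,221,224$.

\begin{thebibliography}{9}
\bibitem{Bz} B. Bzd\k{e}ga, On a certain family of inverse ternary cyclotomic
polynomials, arXiv:1308.2067.
\bibitem{DL} L. De Carli and M. Laporta, Cyclotomy of symmetric polynomials,
arXiv:2609.09232.
\bibitem{GM} Y. Gallot and P. Moree, Ternary cyclotomic polynomials having a
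large coefficient, {\it J. Reine Angew. Math.} {\bf 632} (2009), 105--125.
\bibitem{LL} T. Y. Lam and K. H. Leung, On the cyclotomic polynomial
$\Phi_{pq}(X)$, {\it Amer. Math. Monthly} {\bf 103} (1996), 562--564.
\bibitem{M} P. Moree, Reciprocal cyclotomic polynomials, arXiv:0709.1570;
published as: Inverse cyclotomic polynomials, {\it J. Number Theory} {\bf 129}
(2009), 667--680. Theorem numbers refer to the arXiv version.
\bibitem{M2} P. Moree, Numerical semigroups, cyclotomic polynomials, and
Bernoulli numbers, {\it Amer. Math. Monthly} {\bf 121} (2014), 890--902;
arXiv:1308.3972.
\bibitem{Sa} C. Sanna, A survey on coefficients of cyclotomic polynomials,
{\it Expo. Math.} {\bf 40} (2022), 469--494.
\end{thebibliography}
\end{document}
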